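\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\WH}{W\! H}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\onemodd}{{1\,\mathrm{mod}\,d}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Dowling lattices with restricted block sizes]
{Weighted Whitney homology and sub-posets of Dowling lattices with
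restricted block sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Henderson's character formulae for the $1$ mod $d$ and $0$ mod $d$
sub-posets of the Dowling lattices to all residue classes, computing each
homology group separately. For an arbitrary set of block sizes, with a
compatible condition on the zero block, we reduce the computation to the case
of the trivial group. The main tool is a weighted form of Whitney homology
which needs no Cohen-Macaulay hypothesis.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a finite group and $\N=\{0,1,2,\dots\}$. An element of the Dowling
lattice $Q_n(G)$ is a subset of $\{1,\dots,n\}$, called the zero block, along
with a partition of its complement into $G$-coloured blocks. Requiring the
block sizes to lie in a set $S$, and the size of the zero block in a set $T$,
cuts out a sub-poset $Q_n^{S,T}(G)$ on which $G\wr S_n$ acts. Following the
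work of Calderbank, Hanlon, and Robinson \cite{chr} on partition lattices,
Henderson \cite{hend} studied the pairs $(S,T)=(1+d\N,d\N)$ and $(d+d\N,\N)$.
He showed that these posets are Cohen-Macaulay and found the character of
their top homology.

For partition lattices more is known. Wachs \cite{semipure} computed every
homology group when the block sizes are $k$ mod $d$, for any $k$, and
Ehrenborg and Hedmark \cite{eh} described the homology of filters in $\Pi_n$
as a representation of $S_{n-1}$. For Dowling lattices, Gottlieb
\cite{gottlieb} treated the `$h,k$-equal' family. Ehrenborg and Readdy
\cite{er} found the M\"obius function when $S+S\subseteq S$ and
$T+S\subseteq T$, and asked for the homology representations in the case
$(d+d\N,j+d\N)$.

Our main aim is a single formula, valid in each homological degree, which
contains both of Henderson's. Theorem \ref{mainthm} gives it whenever the zero
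block can absorb $m$ blocks exactly when $d\mid m$. No closure property of $S$
is assumed, so the posets need not be filters, pure, or shellable. The formula
involves two series which are independent of $G$. Theorem \ref{regthm}
evaluates them in closed form for
\[ S=k+D\N,\qquad T=j+D\N\qquad(k,D\geq1,\ j\geq0\text{ arbitrary}). \]
This is the Dowling lattice analogue of Wachs' theorem, and it covers the
case asked about in \cite{er}. Theorem \ref{closedthm} expresses the two series
by Betti numbers of posets of integer compositions whenever $S$ is closed under
$(d+1)$-fold sums. In another direction, Theorem \ref{zerothm} handles
$S=1+d\N$ with any $T$ such that $0\in T\subseteq d\N$.

We also determine exactly when the posets are Cohen-Macaulay for all $n$ and
$G$, if $S$ is an arithmetic progression and $T$ is a finite union of
arithmetic progressions of any moduli (Theorem \ref{classthm}). Our formulae
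cover all these Cohen-Macaulay cases. We do not obtain a formula for completely
arbitrary $(S,T)$, and Example \ref{counterex} shows that in that generality
the Betti numbers are no longer determined by $|G|$.

Section 1 contains the topological results, and Section 2 states the character
formulae. Section 3 develops weighted Whitney homology, which combines the
methods of Sundaram \cite{sundaram} and Wachs \cite{semipure} with the fibre
theorem of Bj\"orner, Wachs, and Welker \cite{bww}. The formulae are proved in
Section 4, and Section 5 deduces the ordinary Whitney homology.

\section{Shellable and Cohen-Macaulay sub-posets of Dowling lattices}
Our general reference for poset topology is \cite{wachs}. Shellability is meant
in the nonpure sense of \cite{bw}, and Cohen-Macaulay means homotopy
Cohen-Macaulay unless a field is named. Homology has rational coefficients. We
write $[n]=\{1,\dots,n\}$ and $\overline P=P\setminus\{\hz,\ho\}$.

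Some standard facts will be used freely. The join of a $p$-connected and a
$q$-connected complex is $(p+q+2)$-connected, the empty complex being
$(-2)$-connected. A union of two $q$-connected complexes with $(q-1)$-connected
intersection is $q$-connected. An order-preserving self-map $r$ with
$r(x)\leq x$ is a homotopy equivalence onto its image. Finally, a join of
nonempty finite sets is pure and shellable, so
\begin{equation}\label{joineqn}
\text{any $e$ ranks of its poset of nonempty faces form an $(e-2)$-connected
poset.}
\end{equation}

A \textbf{colouring} of a set $B$ is a function $B\to G$, taken up to left
multiplication by a constant. An element $x\in Q_n(G)$ consists of a
\textbf{zero block} $I(x)\subseteq[n]$ and a partition of $[n]\setminus I(x)$
into $\nu(x)$ coloured \textbf{blocks}. A \textbf{part} is a block or the zero
block. We have $x\leq y$ if $I(x)\subseteq I(y)$ and every block of $x$ lies
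either in $I(y)$ or in a block of $y$ whose colouring restricts to its own.
Thus $\hz$ has $n$ singleton blocks and $I(\ho)=[n]$.

\begin{definition}
Let $S\subseteq\N\setminus\{0\}$ and $T\subseteq\N$ be nonempty. Call $x$
\textbf{allowed} if $|I(x)|\in T$ and all its block sizes lie in $S$. The
sub-poset $Q_n^{S,T}(G)$ consists of $\hz$, $\ho$, and the allowed elements. Put
$\epsilon=1$ if $1\in S$ and $0\in T$, and $\epsilon=0$ otherwise.
\end{definition}
So for $n\geq1$, $\hz$ is allowed exactly when $\epsilon=1$. For $s\in S$, let
$\Pi_s^S$ be the poset of partitions of $[s]$ with block sizes in $S$.

\begin{definition}
Let $d\geq1$ and $k=\min S$. The pair $(S,T)$ is
\begin{enumerate}
\item \textbf{$d$-admissible} if, for all $u\in T$ and $s_1,\dots,s_m\in S$, we
have $u+s_1+\dots+s_m\in T$ if and only if $d\mid m$;
\item \textbf{closed} if in addition every sum of $d+1$ elements of $S$ is in $S$;
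\item \textbf{regular} if in addition $S+(s-k)\subseteq S$ and
$T+(s-k)\subseteq T$ for all $s\in S$.
\end{enumerate}
\end{definition}
The pair $(k+D\N,j+D\N)$ is regular with $d=D/\gcd(k,D)$, and it stays
$d$-admissible when $S$ is replaced by any nonempty subset. The pair $(S,\N)$
is $1$-admissible for every $S$, and is regular for $S=D+D\N$.

Suppose $(S,T)$ is $d$-admissible. If $s=s_1+\dots+s_m$ with $s,s_i\in S$, then
adding $u+(d-1)s$ to both sides shows that $m\equiv1$ mod $d$. So comparable
allowed elements have congruent numbers of blocks, and
\begin{equation}\label{ceqn}
c(x):=\lceil\nu(x)/d\rceil
\end{equation}
is strictly decreasing on the allowed elements together with $\ho$. If the pair
is closed and $x$ is allowed, then
$[x,\ho]\cong Q_{\nu(x)}^{1+d\N,d\N}(G)$. By \cite[Proposition 1.4]{hend}, this
is pure of length $c(x)$ and totally semimodular (for $d=1$ it is a geometric
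lattice).

Given a linear ordering of the atoms of a bounded poset, say that an atom $a<y$
is \textbf{locally first} below $y$ if no cover $z\leq y$ of $a$ lies above an
earlier atom. The following is a standard form of the Bj\"orner-Wachs criterion.

\begin{lemma}\label{raolem}
If $[a,\ho]$ is totally semimodular for every atom $a$, and at most one atom is
locally first below each $y$, then the poset is shellable.
\end{lemma}
\begin{proof}
The earliest atom below $y$ is locally first, so no later one is. This is the
second condition for a recursive atom ordering. The first holds because every
atom ordering of a totally semimodular poset is recursive
\cite[Theorem 4.2.3]{wachs}. Now apply \cite[Theorem 4.2.2]{wachs}.
\end{proof}

\begin{proposition}\label{shellprop}
If $(S,T)$ is regular and $\epsilon=0$, then $Q_n^{S,T}(G)$ is shellable.
\end{proposition}
\begin{proof}
Call a block of size $k$ \emph{small}, and let $\sigma(B)$ be the sum of the
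elements of $B$. To an atom attach the triple
\[ \Bigl(\#\{\text{small blocks}\},\ \sum_{B\text{ small}}\sigma(B)^2,\
\#\{\text{blocks with constant colouring}\}\Bigr). \]
Order the atoms so that lexicographically larger triples come first. Let $a$ be
locally first below $y$. We show that $y$ determines $a$.

Let $B,B'$ be two parts of $a$ in the same part $K$ of $y$, where $I(a)$ always
counts as lying in $I(y)$. Then they lie in the same part of some cover
$z\leq y$ of $a$. Indeed, if $K$ is a block, merge $d+1$ blocks of $a$ inside
it. If $K=I(y)$, absorb $d$ blocks into the zero block, with two exceptions: if
$y=\ho$ and $\nu(a)<d$ take $z=y$, and if $d=1$ and $B,B'$ are both blocks, merge
them. We may now redistribute the points of $B\cup B'$ between these two parts
and stay below $z$, taking colourings from $z$ (or arbitrarily, inside $I(z)$).

Suppose that neither $B$ nor $B'$ is a small block, and that $B\neq I(a)$. Move
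$|B|-k$ points from $B$ to $B'$. By regularity the result is allowed. Small
blocks cannot be split, so every atom below the result is earlier than $a$, a
contradiction. Hence $K$ contains at most one part of $a$ which is not a small
block; call it \emph{exceptional}. Since $a$ is an atom, there is none if $K$
is a block with $k\mid|K|$. Otherwise there is one, and its size is the least
element of $S$ (of $T$, if $K=I(y)$) congruent to $|K|$ mod $k$.

Next let $B'$ be small, and let $B$ be exceptional, or small with
$\sigma(B)\leq\sigma(B')$. If $i\in B$, $i'\in B'$, and $i>i'$, exchanging $i$
and $i'$ gives an atom whose triple has the same first entry and a larger second
entry. This is impossible. So the exceptional part is an initial segment of $K$,
and the small blocks are consecutive segments of the rest.

Finally, blocks of $a$ outside $I(y)$ inherit their colourings from $y$. Those
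inside $I(y)$ have constant colourings, since otherwise recolouring one of them
would increase the third entry. Thus Lemma \ref{raolem} applies.
\end{proof}

\begin{proposition}\label{cmprop}
If $S=1+d\N$ and $0\in T\subseteq d\N$, then $Q_n^{S,T}(G)$ is Cohen-Macaulay of
length $\rho=\lceil n/d\rceil$.
\end{proposition}
\begin{proof}
Let $\cT$ be any family of subsets of $[n]$ of sizes divisible by $d$, with
$\emptyset\in\cT$. Let $P(\cT)$ consist of $\ho$ and those
$x\in Q_n^{S,d\N}(G)$ with $I(x)\in\cT$. It suffices to prove that
$\overline{P(\cT)}$ is $(\rho-3)$-connected. Indeed, each interval $[x,y]$ is a
product of a poset of this kind and intervals of the Cohen-Macaulay poset
$Q_n^{S,d\N}(G)$. The proper part of a product of two bounded posets of positive
length is the suspended join of their proper parts \cite[\S5.1]{wachs}, so
$(x,y)$ will be $(c(x)-c(y)-3)$-connected. In particular $c$ will drop by $1$
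along every cover.

First take $\cT=\{\emptyset\}$, and write $R_n=P(\cT)\setminus\{\ho\}$. Let $Y$
be the lower ideal of elements having $\{n\}$ as a block. For $y\in Y$ with
$m$ other blocks, let $U_y=\{x\in R_n\setminus Y: x>y\}$. Retract $U_y$ by
keeping the block containing $n$ and splitting the others as in $y$. The image
is the poset of faces of sizes $d,2d,\dots$ in the join of $m$ copies of $G$. By
\eqref{joineqn}, $U_y$ is $(\lfloor m/d\rfloor-2)$-connected. In particular
$U_{\hz}=R_n\setminus Y$ is $(\rho-3)$-connected. Add to it the elements
$y\in Y\setminus\{\hz\}$ in increasing order. Each step attaches a cone over
$(\hz,y)*U_y$. Since $y$ has rank $(n-1-m)/d$, this join is
$(\rho-4)$-connected. Hence $R_n\setminus\{\hz\}$ is $(\rho-3)$-connected.

In general, use induction on $n$ and $|\cT|$. We may assume $[n]\notin\cT$. Let
$I\neq\emptyset$ be a maximal member of $\cT$, let $P'=P(\cT\setminus\{I\})$, and
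let $P_I$ be the poset on the ground set $I$ defined by the members of $\cT$
contained in $I$. Every chain of $\overline{P(\cT)}$ lies in $\overline{P'}$ or
in the lower ideal $U=(P_I\times R_{n-|I|})\setminus\{\hz\}$. For posets $A,B$
with minima, $(A\times B)\setminus\{\hz\}$ is homeomorphic to
$(A\setminus\{\hz\})*(B\setminus\{\hz\})$ \cite[\S5.1]{wachs}. So $U$ is
contractible, and
$U\cap\overline{P'}\cong\overline{P_I}*(R_{n-|I|}\setminus\{\hz\})$ is
$(\rho-4)$-connected. The claim follows.
\end{proof}

Together these account for all the Cohen-Macaulay families of the following kind.

\begin{theorem}\label{classthm}
Let $S=k+D\N$ with $k,D\geq1$, and let $T$ be a nonempty finite union of infinite
arithmetic progressions. The following are equivalent:
\begin{enumerate}
\item $Q_n^{S,T}(G)$ is Cohen-Macaulay for all $n$ and $G$;
\item $Q_n^{S,T}(\Z/k\Z)$ is Cohen-Macaulay over $\Q$ for all $n$;
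\item $k\mid D$, and either $k=1$ and $0\in T\subseteq D\N$, or each residue class
mod $k$ which meets $T$ does so in a set of the form $j+D\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (3). If $\epsilon=1$, apply Proposition \ref{cmprop}. Otherwise $(S,T)$ is
regular with $d=D/k$. Every atom has blocks of size $k$ and a zero block of the
least size in $T$ congruent to $n$ mod $k$. So the poset is pure, and
Proposition \ref{shellprop} gives (1). Clearly (1) implies (2). Now assume (2),
and put $G=\Z/k\Z$ and $d=D/\gcd(k,D)$.

\noindent\textbf{Step 1:} $k\mid D$. Otherwise $dk>D$, so a block of size $k+D$
cannot be split. Put $m=1+dk$ and $s=m(k+D)\in S$. Then $\Pi_s^S$ has a minimal
element with $m$ blocks. It also has an element with $m+d$ blocks, because
$s-(m+d-1)k\in S$. So $\Pi_s^S$ with a minimum adjoined is not pure. But this is
a lower interval of $Q_n^{S,T}(G)$ for $n=s+\min T$, a contradiction.

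Thus $D=dk$. Let $j$ be the least element of $T$ in some residue class mod $k$,
and put $T'=\{i\in\N:j+ik\in T\}$.

\noindent\textbf{Step 2:} $T'\subseteq d\N$. Suppose $u\in T'$ and $d\nmid u$.
Since $T+e\subseteq T$ for some $e\geq1$, there is $v\in T'\cap d\N$ with $v>u$.
The poset $Q_{v+1}^{1+d\N,T'}(G)$ occurs as an upper interval. It has a maximal
chain of length $v/d+1$ in which the zero block stays empty until $\ho$. On the
other hand, merging $w$ singletons as often as possible and then absorbing them
takes $\lceil w/d\rceil$ steps. So there is a chain of length
$\lceil u/d\rceil+\lceil(v-u)/d\rceil+1=v/d+2$, contradicting purity.

\noindent\textbf{Step 3:} if $(k,j)\neq(1,0)$ then $T'=d\N$. Otherwise let $m$ be
least with $dm\notin T'$, and let $P=Q_n^{S,T}(G)$ for $n=j+k(dm+1)$. Then
$\overline P$ has dimension $m$, and we show that
$\tH_{m-1}(\overline P)\neq0$. Let $\cB$ be the poset of subsets of $[n]$ of
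sizes $j,j+D,\dots,j+(m-1)D$, and define $g:\overline P\to\cB$ by $g(x)=I(x)$.
If $k=1$, splitting all blocks into singletons shows that $g$ is a homotopy
equivalence. Since $j>0$, the rank-selected Boolean lattice $\cB$ has nonzero
top homology, as required.

Let $k\geq2$. If $j=0$, modify $\cB$ by replacing $\emptyset$ with $k$ minimal
elements indexed by $G$, and when $I(x)=\emptyset$ let $g(x)$ be the sum of all
the colours. This is well defined and order-preserving, because block sizes are
divisible by $k$. Take an atom with zero block $K_0$ and blocks
$K_1,\dots,K_{dm+1}$. For $A\subsetneq[m]$, form $a_A\in\overline P$ by uniting
$K_{d(i-1)},\dots,K_{di}$ for each $i\in A$, and using constant colourings. Choose
disjoint transpositions $\tau_1,\dots,\tau_m$, where $\tau_i$ exchanges a point of
$K_{d(i-1)}$ with a point of $K_{di}$. If $j=0$, let $\tau_1$ instead add $1$ to
the colour of a point of $K_d$ fixed by the other $\tau_i$. The $\tau_i$ commute,
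and $\tau_i$ fixes $a_A$ when $i\in A$. Hence, with $0,1<*$, the map
\[ \{0,1,*\}^m\setminus\{(*,\dots,*)\}\to\overline P,\qquad
e\mapsto\Bigl(\prod_{e_i=1}\tau_i\Bigr)a_{\{i\,:\,e_i=*\}} \]
is order-preserving. Its composite with $g$ sends $e$ to an element $v_{i,e_i}$,
where $i$ is the first index with $e_i\neq*$. The $2m$ elements $v_{i,0},v_{i,1}$
are distinct, and those with smaller $i$ lie below those with larger $i$, so they
span a sphere $S^{m-1}$ in $\cB$. The composite is the map from the nonempty
chains of this sphere to their minima, which is a homotopy equivalence. As
$\dim\cB=m-1$, it follows that $g$ is nonzero on $\tH_{m-1}$.
\end{proof}

\section{Statement of the results}
We use the framework of \cite[Sections 2 and 5]{hend}. Let $\Aa_G$ be the ring of
power series over $\Q[t]$ in variables $p_i(\kappa)$ of degree $i$, where
$i\geq1$ and $\kappa$ is a conjugacy class of $G$. For a graded representation
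$M$ of $G\wr S_n$, put $\ch_t M=\sum_r(-t)^r\,\ch\, M_r\in\Aa_G$, where $\ch$ is
the Frobenius characteristic.

For $f\in\Aa_G$ and $g\in\Aa_{\{1\}}$ without constant term, $f\circ g$ denotes
Henderson's right plethystic action. It is a continuous $\Q[t]$-algebra
homomorphism in $f$, and $g\mapsto p_i(\kappa)\circ g$ is the continuous
$\Q$-algebra homomorphism with $p_j\mapsto p_{ij}(\kappa^j)$ and $t\mapsto t^i$.
For $f\in\Aa_{\{1\}}$, let $f^G$ be obtained by substituting
$\sum_\kappa\frac{|\kappa|}{|G|}p_i(\kappa)$ for $p_i$; this corresponds to
inflation from $S_n$ to $G\wr S_n$. For any series $f$, let $f_T$ be the sum of
its terms with degree in $T$. With $h_m$ the complete symmetric function, put
$\Exp=\sum_{m\geq0}h_m$ and
\[ E=\sum_{m\geq0}t^{\lceil m/d\rceil}h_m,\qquad
E_0=\sum_{i\geq0}t^ih_{id},\qquad E_1=\sum_{i\geq0}t^ih_{id+1}. \]

The series to be computed, which records every homology group separately, is
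\[ Z=1+\sum_{n\geq1}\sum_r(-t)^r\,
\ch\,\tH_{r-1-\epsilon}(\overline{Q_n^{S,T}(G)})\in\Aa_G. \]
Its counterpart for partitions is
\[ W=\sum_{s\in S}\sum_r(-t)^r\,\ch\,\tH_{r-1-\epsilon}(\overline{\Pi}{}_s^S)
\in\Aa_{\{1\}}. \]
Here $\overline{\Pi}{}_s^S$ is $\Pi_s^S$ without its maximum and, if $\epsilon=1$,
without its minimum. The term $s=1$, when present, is $p_1$.

\begin{theorem}\label{mainthm}
Let $(S,T)$ be $d$-admissible. There is a series $\Omega\in\Aa_{\{1\}}$ such that
for every finite group $G$,
\begin{equation}\label{maineqn}
Z=\Omega^G-\Omega_T^G\cdot\Bigl(\frac{E^G-1}{E_0^G}\circ W\Bigr).
\end{equation}
Namely, $\Omega$ is $Z+Z_T\cdot(E\circ W-1)$, computed for $G=\{1\}$. If
$\epsilon=1$, then $\Omega=1$.
\end{theorem}
For $S=1+d\N$ and $T=d\N$, the value of $W$ at $t=1$ is the plethystic inverse
$(\Exp^\onemodd)^{[-1]}$ of $\sum_ih_{id+1}$, by \cite{chr}. Then \eqref{maineqn}
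becomes \cite[Theorem 2.6]{hend}. So that formula persists, degree by degree, for
every $S$ with $1\in S\subseteq1+d\N$, once $W$ is put in place of the plethystic
inverse. All the other pairs $(k+D\N,j+D\N)$ are covered by the next result.

\begin{theorem}\label{regthm}
Let $(S,T)$ be regular, with $\epsilon=0$ and $k=\min S$. Then the series in
\eqref{maineqn} are determined by
\[ E_1\circ W=\sum_{s\in S}t^{\phi(s)}h_s,\qquad
\Omega=\sum_{n\geq0}t^{\psi(n)}h_n, \]
where $\phi(s)=\max\{i\in\N:s-idk\in S\}$ and
$\psi(n)=\max\{\lceil m/d\rceil:m\in\N,\ n-mk\in T\}$, an empty maximum being $0$.
\end{theorem}
For $S=k+D\N$ we have $\phi(s)=\lfloor(s-k)/(dk)\rfloor$, and the equation for $W$
is that of Wachs \cite{semipure}. For $(D+D\N,\N)$ we have $d=1$ and
$\psi(n)=\lfloor n/D\rfloor$, and setting $t=1$ gives \cite[Theorem 2.7]{hend}.

As a non-pure example, take $S=\{3,5,7,\dots\}$, $T=2\N$, and $n=9$. Then $d=2$
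and $W=h_3+h_5+h_7+t(h_9-h_3\circ h_3)+\cdots$. There are two nonzero homology
groups, and \eqref{maineqn} gives
\begin{align*}
\ch\,\tH_0&=h_2^G\cdot(h_1^G\circ h_7)+h_4^G\cdot(h_1^G\circ h_5),\\
\dim\tH_1&=279|G|^8+560|G|^6-84|G|^2+1.
\end{align*}

Closed pairs need not be regular: take $T=2\N$, and let $S$ be the positive odd
numbers other than $1$ and $7$. For such pairs the powers of $t$ above become
polynomials. Let $A_s$ be the poset of compositions of $s$ into at least two
terms from $S$. Let $C_n$ be the poset of sequences $(u;s_1,\dots,s_m)$ with sum
$n$, where $u\in T$, $s_i\in S$, and $m\geq1$. In both, one moves upward by adding
consecutive terms. Put
\[ w=\sum_{s\in S}\sum_r\dim\tH_{r-1}(A_s)(-t)^rq^s,\qquad
\zeta=\sum_{n\geq0}\sum_r\dim\tH_{r-1}(C_n)(-t)^rq^n. \]

\begin{theorem}\label{closedthm}
Let $(S,T)$ be closed, with $\epsilon=0$. Then
$E_1\circ W=\sum_sa_s(t)h_s$ and $\Omega=\sum_nb_n(t)h_n$, where
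\[ \sum_sa_s(t)q^s=\frac{w}{1-tw^d},\qquad
\sum_nb_n(t)q^n=\zeta+\zeta_T\sum_{m\geq1}t^{\lceil m/d\rceil}w^m. \]
\end{theorem}

The pairs in Proposition \ref{cmprop} are not admissible in general, and have a
formula of their own.

\begin{theorem}\label{zerothm}
Let $S=1+d\N$ and $0\in T\subseteq d\N$, and put
$V_n=\tH_{\lceil n/d\rceil-2}(\overline{Q_n^{S,\{0\}}(G)})$. Then
\[ \sum_{n\geq1}(-1)^{\lceil n/d\rceil}\ch\, V_n
=1-\Exp^G\circ(\Exp^\onemodd)^{[-1]}, \]
and for $n\geq1$,
\[ \tH_{\lceil n/d\rceil-2}(\overline{Q_n^{S,T}(G)})\cong\bigoplus
\Ind_{(G\wr S_{n_1})\times\dots\times(G\wr S_{n_l})}^{G\wr S_n}
(V_{n_1}\boxtimes\dots\boxtimes V_{n_l}), \]
summed over compositions $(n_1,\dots,n_l)$ of $n$ with $n_1+\dots+n_i\in T$ for
all $i<l$.
\end{theorem}
The cases $d=1$ and $T=\N$, $\{0\}$, $\N\setminus\{1\}$ correspond to
\cite[Theorems 2.1, 2.2, 2.4]{hend}, the first of which is due to Hanlon.

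By \eqref{maineqn}, the Betti numbers for an admissible pair depend on $G$ only
through $|G|$. Without admissibility this fails, even for congruence conditions.

\begin{example}\label{counterex}
Take $S=2+2\N$, $T=4\N$, $n=4$, and $G$ abelian. The maximal elements of the
proper part are the colourings of $[4]$. Two of them lie above a common atom
exactly when they have representatives which differ by a constant on two points
and agree on the other two. The quotient of $G^4$ by these moves is $G/2G$. So
the proper part has two components for $G=\Z/4\Z$, and four for $G=(\Z/2\Z)^2$.
\end{example}

\section{Weighted Whitney homology}
Let a finite group $\Gamma$ act on a finite poset $P$. A \textbf{weight} is a
$\Gamma$-invariant, strictly decreasing function $c:P\to\N$. For $x\in P$, let
$H^P(x)$ be the graded vector space with $\tH_{r-1}(P_{<x})$ in degree $r$.

\begin{definition}
The \textbf{weighted Whitney character} of $P$ is
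\[ \Omega(P)=\sum_{x\in P}\sum_r t^{c(x)}(-t)^r H^P_r(x), \]
regarded as a polynomial in $t$ whose coefficients are virtual representations
of $\Gamma$.
\end{definition}
If $P$ has a maximum, its value at $t=1$ is the trivial representation. This is
the identity behind Sundaram's method \cite{sundaram}. We will show that the whole
polynomial is preserved by maps with highly connected fibres. The first step is
a chain-level form of the fibre theorem of \cite{bww}.

Let $K(y)$, for $y\in P$, be subcomplexes of a finite complex of
$\Q\Gamma$-modules, with $\gamma K(y)=K(\gamma y)$ and $K(y')\subseteq K(y)$ for
$y<y'$. Let $\cD(K)$ be the total complex of
$\bigoplus_{y_0<\dots<y_p}K(y_p)$, where the horizontal degree is $p\geq0$ and
the horizontal differential is the alternating sum of deletions.

\begin{lemma}\label{splitlem}
Suppose each $K(y)$ is zero above degree $c(y)$ and has no homology below that
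degree. Then, as graded $\Gamma$-modules,
\[ H(\cD(K))\cong\bigoplus_{y\in P}H(K(y))\otimes H^P(y). \]
If $P$ has a minimum $\hz$, the same holds for the quotient of $\cD(K)$ by the
terms with $y_0\neq\hz$, with $\tH_{r-2}((\hz,y))$ replacing $H_r^P(y)$ for
$y\neq\hz$.
\end{lemma}
\begin{proof}
By Maschke's theorem, we can choose $\Gamma$-compatible projections of the spaces
$K(y)_{c(y)}$ onto their cycles. Extended by zero, they are quasi-isomorphisms
$K(y)\to H(K(y))$. They vanish on $K(y')$ for $y'>y$, because $c(y')<c(y)$. So
they give a quasi-isomorphism from $\cD(K)$ to the complex
$\bigoplus_{y_0<\dots<y_p}H(K(y_p))$ in which deleting $y_p$ acts as zero, and
likewise for the quotients. This complex splits according to $y_p$, giving the
result.
\end{proof}

\begin{proposition}\label{invprop}
Let $P'$ and $P$ be weighted $\Gamma$-posets with maxima, and let $f:P'\to P$ be
an equivariant poset map preserving weights and maxima. For $y\leq f(x)$ put
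$F(y,x)=\{z\in P':z<x,\ f(z)\geq y\}$. Suppose that $\tH_i(F(y,x))=0$ whenever
$i<c(y)-c(x)-1$. Then $\Omega(P')=\Omega(P)$.
\end{proposition}
\begin{proof}
Fix $x\in P'$. For $y\leq f(x)$, let $K(y)$ be the augmented chain complex of
$F(y,x)$, with $i$-element chains in degree $i$. These chains have at most
$c(y)-c(x)$ elements. So Lemma \ref{splitlem} applies to $P_{\leq f(x)}$, with
weight $c-c(x)$ and the stabilizer of $x$ as the group. For each chain $\sigma$
of $P'_{<x}$, the set of $y$ with $\sigma\subseteq F(y,x)$ has the maximum
$f(\min(\sigma\cup\{x\}))$, so it is contractible. Hence the horizontal
augmentation identifies $H(\cD(K))$ with $H^{P'}(x)$.

For $\gamma\in\Gamma$, write $\tr_t$ for its trace on a graded space, with degree
$r$ weighted by $(-t)^r$. If $\gamma$ fixes $x$, the Lemma and the Hopf trace
formula give
\[ t^{c(x)}\tr_t H^{P'}(x)=\sum_{y\in P^\gamma,\ y\leq f(x)}
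t^{c(y)}\tr_tH^P(y)\sum_{\sigma}(-1)^{|\sigma|}, \]
where $\sigma$ runs over the chains of $F(y,x)^\gamma$, including the empty one.
Sum over the fixed points $x$. For a given $y$, the sets $\sigma\cup\{x\}$ run
over the nonempty chains of $f^{-1}(P_{\geq y})^\gamma$. This poset has a
maximum, so the signs add up to $1$.
\end{proof}

In the shellable case $\Omega(P)$ can be evaluated directly. The next result is
essentially the principle used by Wachs \cite{semipure} for semipure posets.

\begin{proposition}\label{wachsprop}
Suppose that $P$ has a maximum $\ho$, and is shellable after a new minimum is
adjoined. If $c(x)$ is the length of $[x,\ho]$, then $\Omega(P)$ is $t^{\max c}$
times the trivial representation.
\end{proposition}
\begin{proof}
For $x\in P$, the order complex $\Delta$ of $P_{<x}$ is shellable. Let
$\delta_x(\sigma)$ be the largest size of a face containing $\sigma$, and let
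$\Delta_m=\{\sigma:\delta_x(\sigma)\geq m\}$. A shelling can be arranged in order
of decreasing facet size, and a shellable complex has reduced homology only in
dimensions of facets \cite[Sections 2 and 4]{bw}. So $\tH_{r-1}(\Delta_m)$ is zero
for $r<m$, and it clearly equals $\tH_{r-1}(\Delta)$ for $r\geq m$. Comparing the
Hopf trace formulae for $\Delta_m$ and $\Delta_{m+1}$ gives
\[ \tr_tH^P(x)=\sum_{\sigma\subseteq P_{<x}^\gamma}
(-1)^{|\sigma|}t^{\delta_x(\sigma)} \]
for $\gamma$ fixing $x$, the sum being over chains. Apply this to $\ho$. The empty
chain contributes $t^{\max c}$. A chain with top element $x$ has
$\delta_{\ho}(\sigma)=\delta_x(\sigma\setminus\{x\})+c(x)$, so these chains
together contribute $-t^{c(x)}\tr_tH^P(x)$.
\end{proof}

\section{Proof of the results}
For $\hz\neq x\in Q_n^{S,T}(G)$ put
$\cH_r(x)=\tH_{r-1-\epsilon}((\hz,x))$. If $\hz$ is allowed, let $\cH(\hz)$ be $\Q$
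in degree $0$. For allowed $x$, the allowed elements $\leq x$ form a product. One
factor is the poset of allowed elements on the ground set $I(x)$, and there is a
factor $\Pi_{|B|}^S$ for each block $B$.

Apply the K\"unneth formula \cite[Theorem 5.1.5]{wachs}, in its once-suspended
form if $\epsilon=0$ and its twice-suspended form if $\epsilon=1$. It expresses
$\cH(x)$ as the graded tensor product of the spaces recorded by $Z$ and $W$ for
these factors. Summing over $x$ gives a product and a substitution of graded
$(G\wr\mathbb{S})$-modules, which $\ch_t$ turns into product and plethysm
\cite[Theorem 5.1]{hend}. Thus, for any $(S,T)$ and $m\geq1$,
\begin{equation}\label{kunneqn}
\sum_{n}\ch_t\bigoplus_{\substack{x\in Q_n(G)\text{ allowed}\\\nu(x)=m}}\cH(x)
=Z_T\cdot(h_m^G\circ W).
\end{equation}

\begin{proof}\textbf{(Theorem \ref{mainthm})}
For $n\geq1$ let $P_G=Q_n^{S,T}(G)\setminus\{\hz\}$, with the weight \eqref{ceqn},
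and let $f:P_G\to P_{\{1\}}$ forget colourings. We check the hypothesis of
Proposition \ref{invprop} for $\Gamma=G\wr S_n$. Let $y<f(x)$. If $f(z)\geq y$,
form $r(z)$ by keeping the zero block of $z$, splitting its blocks into blocks of
$y$, and restricting the colourings. Then $r(z)\in P_G$, and $r$ is idempotent and
order-preserving with $r(z)\leq z$. So $F(y,x)\simeq r(F(y,x))$.

If $r(x)\neq x$, this image has the maximum $r(x)$ and is contractible. If
$r(x)=x$, then $I(x)$ contains $l=\nu(y)-\nu(x)$ blocks of $y$. An element of the
image is obtained by removing a nonempty set of these from $I(x)$ and colouring
them arbitrarily. By admissibility, the only condition is that the number removed
be congruent to $l$ mod $d$. So the image is dual to a selection of
$\lceil l/d\rceil=c(y)-c(x)$ ranks in the face poset of the join of the sets of
colourings of these $l$ blocks. By \eqref{joineqn}, it is
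$(c(y)-c(x)-2)$-connected.

Hence $\Omega(P_G)$ is inflated from $\Omega(P_{\{1\}})$. By \eqref{kunneqn}, the
degree-$n$ term of $Z+Z_T\cdot(E^G\circ W-1)$ is $\ch\,\Omega(P_G)$ if
$\epsilon=0$, and $t^{c(\hz)}h_n^G-t\,\ch\,\Omega(P_G)$ if $\epsilon=1$. In either
case,
\begin{equation}\label{omegaeqn}
Z+Z_T\cdot(E^G\circ W-1)=\Omega^G.
\end{equation}
By admissibility, the terms with degree in $T$ give
$Z_T\cdot(E_0^G\circ W)=\Omega_T^G$. Substituting back gives \eqref{maineqn}.

Now let $\epsilon=1$, so that $T=d\N$, and take $G=\{1\}$. Let $Y$ be the poset of
allowed elements of $Q_n(G)$ with empty zero block. For $y\in Y$, let $U_y$ be
the set of elements of $(y,\ho)$ with nonempty zero block, and let $\cB_y$ be the
poset of their zero blocks. The retraction $r$ shows that $I:U_y\to\cB_y$ is a
homotopy equivalence, and these maps commute with the inclusions for $y<y'$.
Moreover, $\cB_y$ consists of the ranks $d,2d,\dots$ in the proper part of the
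Boolean lattice on the blocks of $y$. It has $c(y)-1$ ranks.

Let $K(y)$ be the augmented chain complex of $\cB_y$, with $i$-element chains in
degree $i+1$. By \eqref{joineqn}, it satisfies the hypothesis of Lemma
\ref{splitlem}. A chain of $\overline{Q_n^{S,T}(G)}$ amounts to a chain
$\hz=y_0<\dots<y_p$ in $Y$ followed by a chain of $U_{y_p}$. So the quotient
complex in that Lemma computes $\cH(\ho)$, and
\[ \cH(\ho)\cong\bigoplus_{y\in Y}H(K(y))\otimes\cH(y). \]
A basis element of $K(y)$ in degree $i$ is an ordered division of the blocks of $y$
into $i$ nonempty groups, of sizes $m_1,\dots,m_i$, where all but the last size
are divisible by $d$. Here $c(y)=\sum_a\lceil m_a/d\rceil$. The Hopf trace formula
and the K\"unneth formula therefore give
\[ Z=1+\sum_{i\geq1}(-1)^i\bigl((E_0-1)^{i-1}(E-1)\bigr)\circ W
=1-\frac{E-1}{E_0}\circ W. \]
Thus $Z_T=(E_0\circ W)^{-1}$, and \eqref{omegaeqn} gives $\Omega=1$.
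\end{proof}

For the next two proofs $\epsilon=0$. Put $P=Q_n^{S,T}(\{1\})\setminus\{\hz\}$,
and give a partition in $\Pi_s^S$ with $m$ blocks the weight $(m-1)/d$. Then
$\ch\,\Omega(P)$ is the degree-$n$ term of $\Omega$. The same K\"unneth argument
shows that $\ch\,\Omega(\Pi_s^S)$ is the degree-$s$ term of $E_1\circ W$. Also
$\Pi_s^S\cong P_{\leq x}$ if $n=s+\min T$ and $x$ has a single block, of size $s$.

\begin{proof}\textbf{(Theorem \ref{regthm})}
By Proposition \ref{shellprop}, Proposition \ref{wachsprop} applies to both $P$ and
$\Pi_s^S$. It remains to find the largest weights. By regularity, we can move
the excess over $k$ of every other block into one chosen part: the zero block in
$P$, or any block in $\Pi_s^S$. This preserves the number of blocks, so the
largest weights are $\psi(n)$ and $\phi(s)$.
\end{proof}

\begin{proof}\textbf{(Theorem \ref{closedthm})}
As in \cite{eh}, we pass from partitions to compositions through ordered
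partitions. Let $O$ consist of the sequences $(B_0;B_1,\dots,B_m)$ of disjoint sets
with union $[n]$, $|B_0|\in T$, and $|B_i|\in S$ for $i\geq1$, together with the
one-term sequence $([n])$. Order it by uniting consecutive terms. Let
$\widehat C_n$ be $C_n$ with the maximum $(n)$ adjoined, and weight both posets by
$\lceil m/d\rceil$. Forgetting the order of the blocks and taking sizes give
$S_n$-equivariant maps
\[ P\xleftarrow{\ f_1\ }O\xrightarrow{\ f_2\ }\widehat C_n, \]
where $S_n$ acts trivially on $\widehat C_n$. We check the hypothesis of Proposition
\ref{invprop} for both.

As $(S,T)$ is closed, the interval above $(B_0;B_1,\dots,B_m)$ in $O$ is the poset
$L_m$ of divisions of $\{0,\dots,m\}$ into segments of sizes $\equiv1$ mod $d$,
together with the one-segment division. It is pure of length $\lceil m/d\rceil$,
and we claim that it is totally semimodular. Its upper intervals have the same
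form, so it is enough to consider two distinct atoms below an element $v$. They are
given by two segments of size $d+1$. If these share at most one point, the join
of the atoms has rank $2$. Otherwise their union has between $d+2$ and $2d$
points, and lies in a segment of $v$. It extends within that segment to one of
size $2d+1$, unless $v=\ho$ and $m<2d$, in which case $v$ itself has rank $2$. This
proves the claim.

Fix $f=f_1$ or $f_2$ and an element $y$ of its target. Adjoin a minimum to
$\{z\in O:f(z)\geq y\}$. The atoms are the elements of $f^{-1}(y)$, and the poset
is pure, with $z$ of rank $c(y)-c(z)+1$. Order the atoms by decreasing value of
\[ \sum_{p\geq1}p\min B_p\quad\text{for }f_1,\qquad
\sum_{p\geq1}p\sum_{i\in B_p}i\quad\text{for }f_2. \]
If consecutive terms $B_p,B_{p+1}$ of an atom $a<z$ are united in $z$, they are
already united in some cover of $a$ below $z$. For $f_1$, if $p\geq1$ and
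$\min B_p>\min B_{p+1}$, exchanging these blocks gives an earlier atom below that
cover. For $f_2$, so does exchanging points $i\in B_p$ and $i'\in B_{p+1}$ with
$i>i'$. Hence a locally first atom is sorted within each term of $z$, and so is
unique. By Lemma \ref{raolem} the poset is Cohen-Macaulay, and $F(y,x)$ is its open
interval below $x$. This gives the hypothesis.

Thus $\Omega(P)=\Omega(O)=\Omega(\widehat C_n)$, a multiple of the trivial
representation. Principal lower ideals of $C_n$ are products, so the K\"unneth
formula shows that the multiple is $b_n(t)$. The hypothesis of Proposition
\ref{invprop} is inherited by the maps from $O_{\leq x}$ to the ideals below
$f_1(x)$ and $f_2(x)$. Take $x=(B_0;[s])$ with $|B_0|=\min T$, take $\Gamma=S_s$, and
lower all weights by $1$. Then $\Omega(\Pi_s^S)$ is the trivial representation
times the coefficient of $q^s$ in $\sum_it^iw^{id+1}$, which is $a_s(t)$.
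\end{proof}

\begin{proof}\textbf{(Theorem \ref{zerothm})}
Set $t=1$. Let $F=\Exp^G\circ W=\Exp^G\circ(\Exp^\onemodd)^{[-1]}$, and write $F_n$ and
$Z_n$ for the terms of degree $n$. By Proposition \ref{cmprop}, $Z_n$ is
$(-1)^{\lceil n/d\rceil}$ times the characteristic we seek. Sundaram's identity
\cite[Theorem 4.1]{hend} says that $\ch_t\bigoplus_x\cH(x)$ vanishes at $t=1$ for
$n\geq1$. By \eqref{kunneqn}, this reads
\[ Z_n=-\sum_{u\in T,\ u<n}Z_uF_{n-u}. \]
The case $T=\{0\}$ is the first assertion. In general, iteration gives
$Z_n=\sum\prod_i(-F_{n_i})$, summed over the stated compositions. All the $n_i$
except the last are divisible by $d$, so
$\sum_i\lceil n_i/d\rceil=\lceil n/d\rceil$ and the signs agree. Products of
characteristics correspond to induction, which gives the second assertion.
\end{proof}

\section{Whitney homology}
For a bounded poset $P$, not necessarily pure, put
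$\WH_r(P)=\bigoplus_{x\in P}\tH_{r-2}((\hz,x))$, where $x=\hz$ contributes $\Q$ in
degree $0$. For Cohen-Macaulay $P$ this is the usual Whitney homology.

\begin{theorem}
For any $(S,T)$, put $X=Z+Z_T\cdot(\Exp^G\circ W-1)$. Then
\[ 1+\sum_{n\geq1}\ch_t\WH(Q_n^{S,T}(G))=
\begin{cases}X&\text{if }\epsilon=1,\\
\Exp^G+t-tX&\text{if }\epsilon=0.\end{cases} \]
\end{theorem}
\begin{proof}
Sum \eqref{kunneqn} over $m\geq1$, and add $Z$ to account for $\ho$. This gives $X$.
If $\epsilon=0$, the terms with $n\geq1$ must be shifted up by one homological
degree, and the elements $\hz$ contribute $\Exp^G$ separately.
\end{proof}
Hence the results of Section 2 also determine every Whitney homology group of
the posets to which they apply. For the pairs $(1+d\N,d\N)$ and $(d+d\N,\N)$ this
recovers \cite[Theorems 5.5 and 5.6]{hend}.

\end{document}
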